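\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Saxl graphs of primitive linear groups have bounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a nontrivial primitive, or more generally quasiprimitive, linear group on a finite vector space $V$. We prove that every vector is a sum of at most $C$ vectors lying in bases for $H$ of minimum size, where $C$ is an absolute constant. Equivalently, the generalised Saxl graph of the affine group $V{:}H$ has diameter at most $C$. In particular, if $H$ has a regular orbit, then every vector is a sum of at most $C$ regular vectors, however rare these may be.
\end{abstract}
\maketitle

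\section{Introduction}

A \emph{base} for a finite permutation group $G$ is a set of points fixed pointwise by no non-identity element, and $b(G)$ is the least size of a base. For primitive groups the order of magnitude of $b(G)$ is known, by the solution of Pyber's conjecture \cite{DHM,HLM}. The affine case rests on the analysis of primitive linear groups by Liebeck and Shalev \cite{LS2}. Its explicit form uses the theorem of Lee and Liebeck \cite{LL}: an absolutely irreducible quasisimple linear group has a base of at most 6 vectors, unless it is alternating or classical on a natural module.

Much less is known about how the bases of minimum size are distributed. The \emph{generalised Saxl graph} $\Sigma(G)$ joins two points if they lie together in a base of size $b(G)$. It was introduced by Burness and Giudici \cite{BG} for $b(G)=2$, and by Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} in general. These authors conjectured that any two vertices have a common neighbour when $G$ is primitive. Rizzoli and Thomas \cite{RT} disproved this at every base size, using wreath products, and asked whether the diameter is at most 3 when $b(G)=2$. No absolute bound on the diameter is known.

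Counting fixed points cannot settle this question, since it says nothing when few tuples are bases. That happens even for primitive linear groups. For example, the regular vectors of ${\rm Sym}_{p-1}$ on its deleted permutation module over $\F_p$ have exponentially small density.

We prove an absolute bound for all affine groups that do not arise from wreath products. Recall that an irreducible group $H\le GL(V)$ is \emph{quasiprimitive} if $V$ is homogeneous for every normal subgroup of $H$. Primitive linear groups have this property.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $V$ be a finite vector space over $\F_p$ ($p$ prime), and let $1\ne H\le GL(V)$ be irreducible and quasiprimitive. Then every element of $V$ is a sum of at most $C$ vectors, each of which lies in a base for $H$ of size $b(H)$. Equivalently, $\Sigma(V{:}H)$ has diameter at most $C$.
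\end{theorem}

The theorem covers all the groups $H$ considered in \cite{LL} for which $V{:}H$ is primitive, including the two families with unbounded base size. Indeed, a normal subgroup of such a group is either scalar or absolutely irreducible.

The closest earlier results concern affine groups with almost quasisimple stabiliser of sporadic type, for which the Burness--Giudici conjecture holds \cite{LP,RT}. Diameters of individual orbital graphs are studied in \cite{LMT,MS}, but these are unbounded under our hypotheses.

The proof shows that either most $b(H)$-tuples are bases, or $H$ has a large cyclic, alternating or Lie type subnormal subgroup. In the second case we produce a large subspace from short sums of base vectors, and then span $V$ by boundedly many of its translates. The classification of finite simple groups is used.

Theorem \ref{main} falls short of a bound for all primitive permutation groups. We have not been able to treat arbitrary imprimitive $H$, nor have we computed $C$, so the question in \cite{RT} remains open.

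\section{Preliminary lemmas}

Logarithms are to base 2, and implied constants are absolute unless stated otherwise. We use the fact that finite simple groups are 2-generated, together with the following results.

\begin{lem}\label{quoted}
\begin{itemize}
\item[{\rm (i)}] There is a constant $c_0\ge1$ such that if $X$ is a normal subset of a non-abelian finite simple group $S$, with $|X|>1$, then $X^k=S$ for all $k\ge c_0\log|S|/\log|X|$.
\item[{\rm (ii)}] If a multiplicative subgroup $Z$ generates the finite field $K$ and $|Z|\ge|K|^\delta$, then every element of $K$ is a sum of $O_\delta(1)$ elements of $Z$.
\item[{\rm (iii)}] Let $A\subseteq SL_n(q)$ be symmetric, with $|A^3|\le R|A|$ and $R\ge2$. Then there are subgroups $P\trianglelefteq\Delta$, both normalised by $A$, such that $\Delta/P$ is soluble, $P\subseteq A^6$, and $A$ is covered by $R^{O_n(1)}$ cosets of $\Delta$.
\end{itemize}
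\end{lem}

\begin{proof} See \cite{LS1}, \cite{Gl} and \cite{PS}, respectively. \end{proof}

The next two lemmas use standard ideas. For a subspace $W$ of a given space $Y$, write $\theta(W)=\dim W/\dim Y$.

\begin{lem}\label{trans}
Let $G\le GL(Y)$ with $Y$ finite, and let $W,W'\le Y$.
\begin{itemize}
\item[{\rm (i)}] For some $g\in G$, all vectors in $W\cap W'^g$ have $G$-orbits of size at most $|W||W'|$.
\item[{\rm (ii)}] If $G$ is irreducible, then $\theta(W\cap W^g)\le\theta(W)^2$ for some $g\in G$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For random $g$, the expected number of vectors in $W\cap W'^g$ with larger orbits is less than 1.

(ii) Let $f(U)$ be the average over $g$ of $\dim(U\cap W^g)-\theta(W)\dim U$. This function is $G$-invariant, and $f(U+U')+f(U\cap U')\ge f(U)+f(U')$. So the sum of all subspaces maximising $f$ also maximises $f$. This sum is $G$-invariant, and hence is $0$ or $Y$. As $f(0)=f(Y)=0$, we get $f(W)\le0$.
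\end{proof}

\begin{lem}\label{fland}
Let $\mathcal W$ be an additive group of $n\times n$ matrices over a finite field $F$, all of rank at most $\rho$. Then there are subspaces $A,A'\le F^n$, whose codimensions sum to at most $4\rho$, such that $xMy^T=0$ for all $x\in A$, $y\in A'$, $M\in\mathcal W$.
\end{lem}

\begin{proof}
We adapt the argument of Flanders \cite{Fl} (see also \cite{FR}). Let $M_1,\dots,M_k$ be an $\F_p$-basis of $\mathcal W$, and let the generic matrix $\sum x_iM_i$ have rank $\rho'$. A nonzero minor of size $\rho'$ has degree $\rho'$, and vanishes to order at least $\rho'-\rho$ at every point of $\F_p^k$. The Schwartz--Zippel lemma with multiplicities \cite{DKSS} gives $p(\rho'-\rho)\le\rho'$, so $\rho'\le2\rho$.

Choose $M_0$ of rank $\rho'$ in the $\bar F$-span of $\mathcal W$. By maximality of the rank, every element of $\mathcal W$ maps the kernel of $M_0$ into its image. So the function $\dim A-\dim\langle A\mathcal W\rangle$ on subspaces of $\bar F^n$ has maximum at least $n-4\rho$. As in the previous proof, it has a unique largest maximiser $A$, which is therefore defined over $F$. Take $A'$ to be the annihilator of $A\mathcal W$.
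\end{proof}

For an invertible semilinear map $\beta$ of a finite $F$-space $Y$, put
\[
\nu(\beta)=\min_{\mu\in F}\frac{{\rm rank}_{\F_p}(\beta-\mu)}{\dim_{\F_p}Y}.
\]
If $\beta$ is not $F$-linear, then $\nu(\beta)\ge\frac12$.

\begin{lem}\label{fpr}
Let $\dim_FY=T\ge40$, $Q=|F|$, $1\le m\le T/2$ and $\nu=\nu(\beta)>0$. Among the subspaces of codimension $m$, or of dimension $m$, the proportion fixed by $\beta$ is at most $8Q^{-m\nu T/40}$.
\end{lem}

\begin{proof}
By duality it suffices to treat codimension $m$. Let $s=\lceil\nu T/8\rceil$. We claim that there are $y_1,\dots,y_s$ such that the $2s$ vectors $y_i,y_i\beta$ are independent. Otherwise a maximal such family spans a subspace $P$ of dimension less than $\nu T/4$, and $y\beta\in P+Fy$ for all $y$ in a complement $P'$ to $P$. By additivity, $P'(\beta-\mu)\subseteq P$ for a single scalar $\mu$. This contradicts the definition of $\nu$.

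Let $Y_0$ be a complement to $\langle y_1\beta,\dots,y_s\beta\rangle$ containing all the $y_i$. Put $Y_1=Y_0\cap Y_0\beta^{-1}$, so that $\dim Y_1\ge m+T/5$. Choose a random linear map $\psi:Y\to F^m$. It is onto with probability at least $\frac14$. If it is onto and $\beta$ fixes its kernel, then $\psi(y\beta)=M(\psi(y))$ for all $y$, where $M$ is semilinear with the same field automorphism as $\beta$.

Put $a=\lceil s/2\rceil$. The probability that $\psi(Y_1)$ has codimension at least $a$ is at most $Q^{am-a\dim Y_1}\le Q^{-ms/5}$. Otherwise the restriction of $\psi$ to $Y_0$ leaves at most $Q^{ms/2}$ choices for $M$. Each choice prescribes the $s$ vectors $\psi(y_i\beta)$, an event of probability $Q^{-ms}$. The lemma follows.
\end{proof}

By a \emph{classical group} we mean $\Gamma=SL_n(r)$, $Sp_n(r)$, $SU_n(r)$ or $\Omega^\epsilon_n(r)$, where in the last case $n$ is even if $r$ is even. Its natural module is $N=F^n$, where $Q=|F|$ is $r$ or $r^2$. We always assume that $n$ is large. The orbits of $\Gamma$ on nonzero vectors of $N$ or $N^*$ then have size at least $Q^{n-2}$.

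Suppose that $\Gamma\ne SL_n(r)$, and let $B$ be its nondegenerate bilinear or hermitian form. For a totally singular $s$-space $J$, let
\[
U_J=\{1+\phi\in\Gamma : N\phi\subseteq J,\ J^\perp\phi=0\}.
\]
This is an elementary abelian group of order at least $r^{s(s-1)/2}$.

\begin{lem}\label{endo}
Every element of ${\rm End}_F(N)$ is a sum of $O(1)$ elements of $\pm\Gamma$.
\end{lem}

\begin{proof}
Let $s=2\lfloor n/10\rfloor$. Call a map \emph{special} if it has the form $x\mapsto\sum_{i=1}^sB(x,x_i)y_i$, where $(x_i)$ and $(y_i)$ are bases of totally singular $s$-spaces. For $SL_n(r)$, call every map of rank $s$ special. There is $u\in\Gamma$ with $u-1$ special. By Witt's lemma, every special map then equals $g(u-1)g'$ for some $g,g'\in\Gamma$.

Now $N$ is a sum of $O(1)$ totally singular $s$-spaces (arbitrary $s$-spaces for $SL_n(r)$), and every $s\times s$ matrix is a sum of two invertible ones. Hence every endomorphism is a sum of $O(1)$ special maps.
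\end{proof}

Again let $\Gamma\ne SL_n(r)$. Fix two automorphisms of $F$, and let $\cF$ be the $\Gamma$-module of biadditive forms $N\times N\to F$ that are semilinear in the two variables with respect to these automorphisms. Let $I$ be the space of invariant forms in $\cF$. Then $\dim_FI\le1$, and the nonzero members of $I$ are nondegenerate.

\begin{lem}\label{forms}
\begin{itemize}
\item[{\rm (i)}] Given $f_1,\dots,f_a\in\cF$, there is a totally singular $J$ with $\dim J\ge\frac{n}{4a+2}-1$ such that $[f_i,U_J,U_J]=0$ for all $i$.
\item[{\rm (ii)}] Let $s\le n/20$. If the $\Gamma$-orbit of $f+I\in\cF/I$ has size less than $r^{s(s-1)/2}$, then $f+I$ contains a form of rank at most $12s$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $u=1+\phi$ and $u'=1+\phi'$ in $U_J$ we have
\[
[f,u,u'](x,y)=f(x\phi,y\phi')+f(x\phi',y\phi).
\]
So it suffices that every $f_i$ vanishes on $J\times J$. Take $J$ maximal with this property inside a totally singular space $J_0$ of dimension at least $n/2-1$. In a complement to $J$ in $J_0$, the conditions $f_i(x,J)=f_i(J,x)=0$ define a subspace of dimension at least $n/2-1-(2a+1)\dim J$. If this exceeded $2a$, the Chevalley--Warning theorem over the prime field would give a nonzero $x$ in the subspace with all $f_i(x,x)=0$. That contradicts maximality, and the bound follows.

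(ii) Consider sequences $x_1,y_1,\dots,x_l,y_l$ such that the $x_i$ span a totally singular space $J$, all $y_j\in J^\perp$, and the matrix $(f(x_i,y_j))$ is invertible. For $u=1+\phi\in U_J$ and $y\in J^\perp$,
\[
f(xu,yu)-f(x,y)=f(x\phi,y).
\]
Suppose that $l\le s$ and $u$ fixes $f+I$. Then $f^u-f$ lies in $I$ and vanishes on $J^\perp\times J^\perp$, so it is zero. Taking $y=y_j$ now gives $\phi=0$. Thus the orbit has size at least $|U_J|$, and so $l=s$ is impossible.

Extend such a sequence one pair at a time until this is no longer possible, so that $l<s$. The vectors $y$ that are perpendicular to all $x_i,y_i$ and satisfy $f(x_i,y)=0$ for all $i$ form a subspace of codimension at most $3s$. It contains a nondegenerate subspace $N_1$ of codimension at most $6s$. By maximality, $f(x,y)=0$ whenever $x,y\in N_1$ are perpendicular and $x$ is singular.

Hence $f(x,y)=\mu(x)B(x,y)^\alpha$ for all $y\in N_1$ and all nonzero singular $x\in N_1$, where $\alpha$ is a fixed field automorphism. Additivity gives $\mu(x)=\mu(x')$ when $x,x'$ span a totally singular 2-space, so $\mu$ is constant. Thus $f=\mu B^\alpha$ on $N_1\times N_1$. It follows that $\mu B^\alpha\in I$, and that $f-\mu B^\alpha$ has rank at most $12s$.
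\end{proof}

\begin{lem}\label{small}
Fix $c>0$, and let $d$ be sufficiently large in terms of $c$. Let $E$ be quasisimple with $S=E/Z(E)$, and let $V_1$ be a faithful absolutely irreducible $\F_qE$-module of dimension at most $d$ and characteristic $p$. Let $M$ be a simple $\F_pE$-submodule of $V_1$. If $d\log q\le c\log|S|$, then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $E={\rm Alt}_m$, and $M$ is the fully deleted permutation module;
\item[{\rm (ii)}] $E$ is a classical group in characteristic $p$, and $M$ is $N$ or $N^*$;
\item[{\rm (iii)}] $E$ is a quotient of a classical group $\Gamma$ in characteristic $p$, and $|M|\ge r^{n^2/20}$. Each of $M,M^*$ embeds in a module $P/C_P(\Gamma)$, where $P$ is a tensor product over $F$ of two modules, each a Galois twist of $N$ or $N^*$.
\end{itemize}
The degree $m$ or $n$ tends to infinity with $d$.
\end{lem}

\begin{proof}
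The group $S$ is large. If it is of Lie type in characteristic other than $p$, then $\log|S|=O(\log^2d)$ by \cite{LaS}, which is impossible. If $S={\rm Alt}_m$, then $d=O_c(m\log m)$, and (i) holds by \cite{Ja,Wa}.

Let $S$ be of Lie type and rank $\ell$ over $\F_r$, in characteristic $p$. Suppose that $V_1$ has $a$ nontrivial factors in its Steinberg decomposition, and field of definition $\F_{q_1}$. Then $a\le\log d$, and $\log r\le3a\log q_1$ by \cite[5.4.6, 5.4.7]{KL}. So $d=O_c(a\ell^2)$, and $S$ is classical of large dimension $n$. Now $n^a\le d=O_c(an^2)$ forces $a\le2$.

By \cite[Theorem 5.1]{Lu}, up to twisting and duality $V_1$ is the natural module, a tensor product of two twisted natural or dual modules, or the nontrivial composition factor of $\wedge^2N$, $S^2N$ ($p$ odd) or $N\otimes N^*$ (type $A$). Apart from the natural module, each of these embeds in some $P/C_P(\Gamma)$ after extending scalars, so $M$ and $M^*$ do too. Finally, $|M|=q_1^{\dim V_1}$.
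\end{proof}

\section{Elements with large fixed spaces}

From now on $H\le GL(V)$ is as in Theorem \ref{main}. The main result of this section is a probabilistic form of the base size bound in \cite{LS2}.

\begin{thm}\label{random}
There is an absolute constant $c_1$ such that if $|V|^b\ge|H|^{20c_1}$, then more than half of all $b$-tuples of vectors are bases for $H$.
\end{thm}

We first recall the standard structure of $H$. Let $Z$ be a maximal abelian normal subgroup. Write
\[
L=F^*(C_H(Z))=\Phi E_1\cdots E_\kappa,
\]
where $\Phi$ is the Fitting subgroup of $L$ and the $E_i$ are its components. Put $S_i=E_i/Z(E_i)$. Then $C_H(L)=Z(L)=Z$.

As $V$ is homogeneous for $L$, the centre of $\F_p[L]\subseteq{\rm End}(V)$ is a field $K=\F_q$ containing $Z$. Put $d=\dim_KV$. Each $K[E_i]$ is semisimple with centre $K$. So $V$ is a sum of copies of an absolutely irreducible $KE_i$-module $V_i$, of dimension $d_i\ge2$, and $\prod d_i$ divides $d$.

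Characteristic abelian subgroups of $\Phi$ lie in $Z$, so $\Phi$ has class at most 2 and centre $Z$. For $h\in H$ put
\[
\sigma(h)=\log|V:C_V(h)|/\log|V|.
\]
This is a subadditive class function. A non-central $x\in\Phi$ is conjugate to $xz$ for some $1\ne z\in Z$, and $C_V(x)\cap C_V(xz)=0$. Hence $\sigma\ge\frac12$ on $\Phi\setminus1$.

Let $D=\Phi\prod_{i\in\mathcal I}E_i$, where $\mathcal I$ indexes an $H$-invariant set of components. Put $H_D=C_H(D)$ and $d'=d/\prod_{i\notin\mathcal I}d_i$, so that $D\le GL_{d'}(K)$. Coset representatives for $Z$ in $\Phi$ afford distinct characters under conjugation by $\Phi$, so they are linearly independent and $|\Phi:Z|\le d'^2$. Also $|\mathcal I|\le\log d'$, $|H:C_H(Z)|\le\log q$ and $|{\rm Aut}(S_i)|\le|S_i|^2$. Counting automorphisms of $D$ therefore gives
\begin{equation}\label{order}
|H:H_D|\le(\log q)\,2^{O(\log^2(2d'))}\prod_{i\in\mathcal I}|S_i|^2.
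\end{equation}

Define $\tau(h)=\max_{x\in D}\sigma([h,x])$. This depends only on the coset $H_Dh$. Theorem \ref{random} is a consequence of the following estimate, which we shall also need in Lemma \ref{natural}.

\begin{thm}\label{count}
There is an absolute constant $c_1\ge1$ such that if $R\ge|H:H_D|^{10c_1}$, then
\[
\sum_{H_Dh\ne H_D}R^{-\tau(h)}<\tfrac1{100}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{count}}

For $x\ge0$ let $X_i(x)$ be the image in $S_i$ of $\{e\in E_i:\sigma(e)\le x\}$, a normal subset. If $X_i(x)^k=S_i$, then $E_i$ is generated by two elements with $\sigma\le kx$. Since $C_V(E_i)=0$, this forces $2kx\ge1$. Lemma \ref{quoted}(i) now yields
\begin{equation}\label{xi}
|X_i(x)|\le|S_i|^{cx},\qquad c=4c_0.
\end{equation}

We claim that at most $|H:H_D|^{4cx}$ cosets have $\tau\le x$. We may assume that $x<1/(4c)$. Let $\tau(h)\le x$. Then $h$ centralises $\Phi$, because $\sigma\ge\frac12$ on $\Phi\setminus1$.

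Suppose that $E_i^h\ne E_i$ for some $i\in\mathcal I$. Then $[[h,e],e']=[e,e']$ for all $e,e'\in E_i$, so $X_i(2x)$ contains every commutator of $S_i$. One member of a generating pair of $S_i$ has at least $|S_i|^{1/2}$ conjugates, so there are at least $|S_i|^{1/2}$ commutators. This contradicts (\ref{xi}).

Thus $h$ normalises each $E_i$ with $i\in\mathcal I$. Its action on $E_i$ is determined by the images in $X_i(x)$ of its commutators with two fixed generators. This leaves at most $\prod_{i\in\mathcal I}|S_i|^{2cx}\le|H:H_D|^{2cx}$ cosets, proving the claim.

Put $c_1=4c$, and list the cosets in increasing order of $\tau$, starting with $H_D$. By the claim, the $j$th coset satisfies $R^{-\tau}\le j^{-10}$. Summing over $j\ge2$ gives the result. \qed

\subsection{Deduction of Theorem \ref{random}}

Take $D=L$, so that $H_D=Z$, and take $R=|V|^{b/2}$. An element $h$ fixes a proportion $|V|^{-b\sigma(h)}$ of the $b$-tuples, and $\sigma(h)\ge\tau(h)/2$. Each coset of $Z$ contains at most one element with $\sigma<\frac12$, which for $Z$ itself is the identity. So the proportion of tuples that are not bases is at most $\frac1{100}+|H|/R<\frac12$. \qed

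\section{Proof of Theorem \ref{main}}

Let $b=b(H)$, and let $\Lambda$ be the union of all bases of size $b$. Then $\Lambda=-\Lambda$ is $H$-invariant, and $\Sigma(V{:}H)$ is the Cayley graph of $V$ with respect to $\Lambda$. For $X\subseteq V$, let $\|X\|$ be the least $k$ such that every element of $X$ is a sum of at most $k$ elements of $\Lambda$. We must show that $\|V\|=O(1)$.

If more than half of all $b$-tuples are bases, then $|\Lambda|>|V|/2$, and so $\|V\|\le2$. By Theorem \ref{random} we may therefore assume that
\begin{equation}\label{big}
|V|^b<|H|^{20c_1}.
\end{equation}

\begin{lem}\label{bdd}
The number $\|V\|$ is bounded in terms of $d$.
\end{lem}

\begin{proof}
In this proof constants depend on $d$, and we may take $q$ to be large. By (\ref{order}) and (\ref{big}), there is $\delta=\delta(d)>0$ such that either $|Z|\ge q^\delta$ or, after renumbering, $|S_1|\ge q^\delta$.

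In the first case put $K_0=\F_p[Z]$. Then $\|K_0v\|=O(1)$ for $v\in\Lambda$, by Lemma \ref{quoted}(ii). At most $d/\delta$ such lines span $V$.

In the second case embed $V{:}E_1$ in $SL_{d+1}(q)$. It is generated by the symmetric set $A_0=E_1\cup\Lambda$. Given $\eta>0$, there is $i\le(d+1)^2/\eta$ such that $A=A_0^{3^i}$ satisfies $|A^3|\le q^\eta|A|$. Apply Lemma \ref{quoted}(iii), with $\eta=\eta(d)$ so small that fewer than $|S_1|$ cosets of $\Delta$ cover $A$. Then $\Delta\cap E_1$ is normal in $E_1$ of index less than $|S_1|$. So $E_1\le\Delta$, and hence $E_1\le P$. As $V$ normalises $P$, we get $V=[V,E_1]\subseteq P\subseteq A^6$. Therefore $\|V\|\le6\cdot3^i$.
\end{proof}

From now on, assume that $d$ exceeds a sufficiently large absolute constant. At most two components have $d_i>d^{1/3}$, and the others satisfy $\log|S_i|\le d^{2/3}\log q$. By (\ref{order}) and (\ref{big}), there is thus a component $E=E_1$, with simple quotient $S$, such that $|H|\le|S|^5$. Hence
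\begin{equation}\label{dom}
b\log|V|=bd\log q=O(\log|S|),
\end{equation}
and Lemma \ref{small} applies to $E$. Note that $V$ is a sum of copies of the module $M$ in that lemma.

\begin{lem}\label{alt}
If $E$ is as in Lemma $\ref{small}${\rm (i)}, then $\|V\|=O(1)$.
\end{lem}

\begin{proof}
Here $d_1^2>d$, so $E\trianglelefteq H$. We have $V=M\otimes_{\F_p}Y$, and each $h\in H$ acts as $a\otimes\beta$ with $a\in{\rm Sym}_m$ and $\beta\in GL(Y)$. Put $\Omega=Y^b$. By (\ref{dom}), $|\Omega|\le m^{O(1)}$.

A $b$-tuple of vectors is represented by a sequence $(\omega_1,\dots,\omega_m)$ in $\Omega$ with sum zero, taken modulo constant sequences if $p\mid m$. A base has at least $m-1$ distinct terms. Conversely, a sequence of distinct terms represents a base if its underlying set has trivial stabiliser in $AGL(\Omega)$.

We claim that there are a base and an integer $k=O(1)$ satisfying the following.
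\begin{itemize}
\item[$(*)$] Whenever at most $m/(20k)$ indices are deleted, every $\omega\in\Omega$ has the form $\sum_{a=1}^k(\omega_{i_a}-\omega_{j_a})$ for $2k$ distinct remaining indices.
\end{itemize}
If $m\ge\frac23|\Omega|$, then any base will do, with $k=2$. Indeed, at least $\frac35|\Omega|$ distinct terms remain, so each nonzero element is a difference of two of them in many disjoint ways.

Suppose that $m<\frac23|\Omega|$. For a nontrivial character $\chi$ of $\Omega$ we have
\[
\prod_{\omega\in\Omega}(1+\chi(\omega)x)=(1-(-x)^p)^{|\Omega|/p}.
\]
The coefficient of $x^m$ has modulus at most $\binom{|\Omega|}{m}^{1/2}$. By Fourier inversion, a proportion at least $1/(2|\Omega|)$ of the $m$-subsets of $\Omega$ have sum zero.

Form $X\subseteq\Omega$ by including each point independently with probability $m/|\Omega|$. Then $X$ has size $m$ and sum zero with probability at least $m^{-O(1)}$. A non-identity affine map $g$ gives at least $|\Omega|/6$ disjoint pairs $\{\omega,\omega g\}$, so it fixes $X$ with probability at most $e^{-m/9}$. There are $2^{O(\log^2m)}$ such maps. Moreover, by Bernstein's inequality, the condition
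\[
\Big|\sum_{\omega\in X}\chi(\omega)\Big|\le m^{2/3}\quad\hbox{for all }\chi\ne1
\]
fails with probability exponentially small in $m^{1/3}$. So some $X$ satisfying this condition gives a base.

Choose $k=O(1)$ with $m^{(2k-2)/3}\ge2|\Omega|$. For $l\ge2k-2$ and any choice of signs, Fourier inversion shows that the number of $l$-tuples from $X$ with a given signed sum lies between $m^l/(2|\Omega|)$ and $2m^l/|\Omega|$. So there are at least $m^{2k}/(2|\Omega|)$ expressions for $\omega$ as a sum of $k$ differences. At most $(\frac15+\frac{4k^2}m)m^{2k}/|\Omega|$ of these involve a deleted or repeated index. This proves $(*)$.

Let $v$ be the first vector of this base, and let $e_1,\dots,e_m$ be the permutation basis. Put $l=2\lfloor m/(80k^2)\rfloor$. Take any $z_1,\dots,z_l\in Y$ and any disjoint pairs of positions $(s_1,s_1'),\dots,(s_l,s_l')$. By $(*)$, we can write each $z_i$ as a sum of $k$ differences of entries of $v$, using $2kl$ distinct indices in all.

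For $a\le k$, choose $g_a\in E$ that moves the two entries in the $a$th difference for $z_i$ to positions $s_i,s_i'$, for every $i$. With $\pi=\prod_i(s_i\,s_i')\in E$, we have
\[
\sum_{a=1}^k(vg_a-vg_a\pi)=\sum_{i=1}^l(e_{s_i}-e_{s_i'})\otimes z_i.
\]
Every vector has the form $\sum_{i<m}(e_i-e_{i+1})\otimes y_i$, and so is a sum of $O(1)$ vectors of the displayed kind.
\end{proof}

In the remaining cases we work in the irreducible dual module $V^*$. Call a subspace $W\le V^*$ \emph{admissible} if $\|W^\perp\|=O(1)$. An intersection of boundedly many $H$-translates of an admissible subspace is admissible. In particular, by Lemma \ref{trans}(ii), we may square the value of $\theta(W)$ a bounded number of times. Our aim is to show that $0$ is admissible.

\begin{lem}\label{quad}
If $E$ is as in Lemma $\ref{small}${\rm (iii)}, or is as in Lemma $\ref{small}${\rm (ii)} and is not normal in $H$, then $\|V\|=O(1)$.
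\end{lem}

\begin{proof}
In the second case choose $h$ with $E^h\ne E$, and let $\Gamma=E$ act on $V$ through $e\mapsto ee^h$. Then $V$ is a sum of copies of a module $P$ as in Lemma \ref{small}(iii).

Thus in both cases we have a classical group $\Gamma$ and a homomorphism $\Gamma\to H$ with central kernel. Each of $V$ and $V^*$ embeds in a sum of $t$ copies of a module of the form $P$ or $P/C_P(\Gamma)$. Here $|V|\ge r^{tn^2/20}$, so $bt=O(1)$ by (\ref{dom}).

If $\Gamma=SL_n(r)$, replace it by its subgroup $Sp_{2\lfloor n/2\rfloor}(r)$, and adjust $n$ and $N$ accordingly. Now each $P$ is the direct sum of a module of forms $\cF$, at most two twists of $N$, and at most one trivial module $F$.

Lift the vectors of a base $v_1,\dots,v_b$ to $P^t$, and apply Lemma \ref{forms}(i) to the resulting $bt$ forms. We obtain $J$, with $n=O(\dim J)$, such that each map $u\mapsto v_iu-v_i$ is a homomorphism $U_J\to V$. The kernels of these maps intersect trivially. So one of the images $U$ has $|U|\ge|U_J|^{1/b}$, and $\|U\|\le2$. Therefore $W=U^\perp$ is admissible, with $\theta(W)$ bounded away from 1.

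Put $s=\lfloor n/(500t)\rfloor$. After a bounded number of squarings we have $|W|^2<r^{s(s-1)/2}$. By Lemma \ref{trans}(i), we may then assume that all vectors in $W$ have $\Gamma$-orbits of size less than $r^{s(s-1)/2}$.

The embedding of $V^*$ gives a $\Gamma$-homomorphism $\pi:V^*\to(\cF/I)^t$ with kernel of order $Q^{O(n)}$. By Lemma \ref{forms}(ii), for $\xi\in W$ each coordinate of $\pi(\xi)$ is represented by a form of rank at most $12s$. As $36s<n$, these representatives are unique, and depend additively on $\xi$. By Lemma \ref{fland}, they all vanish on $N_0\times N_0$ for a single subspace $N_0$ of codimension at most $48st\le n/10$.

Applying Lemma \ref{trans}(i) twice in $N^*$, we find $g_1,g_2,g_3\in\Gamma$ such that the annihilators of the spaces $N_0g_i$ are independent. So $N$ has a basis in which any two vectors lie in a common $N_0g_i$. A form vanishing on all three spaces is therefore zero. Hence $W^{g_1}\cap W^{g_2}\cap W^{g_3}\le\ker\pi$.

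This intersection is admissible, with $\theta=O(1/n)$. One further squaring gives an admissible subspace of order $Q^{O(1)}$. Every nonzero $E$-orbit on $V^*$ has size at least $r^{n/2}$ (see \cite[Table 5.2.A]{KL}). So $0$ is admissible, by Lemma \ref{trans}(i).
\end{proof}

One case remains.

\begin{lem}\label{natural}
If $E$ is as in Lemma $\ref{small}${\rm (ii)} and $E\trianglelefteq H$, then $\|V\|=O(1)$.
\end{lem}

\begin{proof}
Replacing $N$ by its dual if necessary, write $V=N\otimes_FY$. Here $F\subseteq K$, and $Y$ is a $K$-space. Put
\[
t=\dim_FY,\qquad T=bt,\qquad j=T-n.
\]
By (\ref{dom}), $T=O(n)$.

By the Skolem--Noether theorem, each $h\in H$ is a tensor product $a\otimes\beta$ of semilinear maps. Let $\bar h$ be the class of $\beta$ in $\Gamma L(Y)/F^*$. Let $D=\Phi E_2\cdots E_\kappa$, and define $\lambda$ by $|H:H_D|=Q^\lambda$.

Regard a $b$-tuple of vectors as a linear map $N^*\to Y^b$, and call the image of this map its \emph{row space}. Define the row space $X(v)\le Y$ of a single vector in the same way.

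\vspace{2mm}
\noindent\textbf{Step 1.} \emph{We may assume that $j\le c_2(\lambda/t+1)$, for an absolute constant $c_2$.}

Suppose that $j$ exceeds this bound, with $c_2$ large. Put $m=\min(n,j)$, so that $j=O(m)$. A random $b$-tuple has a row space of dimension $n$ with probability at least $1-Q^{-j}$. Given this, the row space is uniformly distributed. If $h\ne1$ fixes such a tuple, then $\bar h\ne1$ and $\bar h$ fixes the row space.

The value of $\nu(\bar h)$ is the same on $Y^b$ as on $Y$, and $\nu(\bar h)T\ge1$ for $\bar h\ne1$. Put $R=Q^{mT/160}$. By Lemma \ref{fpr}, the proportion of tuples that are not bases is at most
\begin{equation}\label{sum}
Q^{-j}+8Q^{-m/80}\sum_{1\ne\bar h\in\bar H}R^{-2\nu(\bar h)}.
\end{equation}

Every $x\in D$ has the form $1\otimes x'$, with $x'$ linear over $F$. For $\mu\in F$ we have $\beta x'-x'\beta=(\beta-\mu)x'-x'(\beta-\mu)$. Hence $\tau(h)\le2\nu(\bar h)$.

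The group $H_D/ZE$ embeds in ${\rm Out}(S)$, which has order $Q^{O(1)}$. Each coset of $\bar Z$ contains at most one element with $\nu<\frac12$, since an element of $Z$ with an eigenvalue in $F$ lies in $F$. So the image of each coset of $H_D$ contains $Q^{O(1)}$ such elements. Also $|Z|\le Q^t$, and so $|\bar H|\le Q^{\lambda+t+O(1)}$.

If $c_2$ is large enough, then $R\ge|\bar H|$ and $R\ge Q^{10c_1\lambda}$. Theorem \ref{count} then shows that the sum in (\ref{sum}) is $Q^{O(1)}$. So (\ref{sum}) is less than $\frac12$ for large $c_2$, and $\|V\|\le2$.

\vspace{2mm}
\noindent\textbf{Step 2.} \emph{We may assume that $t$ is large and $\lambda>t^{1.9}$.}

The pointwise stabiliser in $E$ of a subspace of $N$ of codimension at least 6 is nontrivial. So the row space of a base $v_1,\dots,v_b$ has dimension at least $n-5$. Its projections $X(v_i)$ all have codimension at most $j+5$ in $Y$, and one of them, say $X(v_1)$, has dimension at least $(n-5)/b$.

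By Lemma \ref{endo}, $\|N\otimes X(v_1)\|=O(1)$. The annihilator $W$ of this subspace is thus an admissible $E$-submodule of $V^*$. Here $\theta(W)$ is bounded away from 1, since $bt=O(n)$. By Step 1, we also have
\begin{equation}\label{theta}
\theta(W)=O(\lambda/t^2+1/t).
\end{equation}

Intersections of $H$-translates of $W$ are $E$-submodules, and an $E$-submodule with $\theta<1/t$ is zero. If $t=O(1)$ or $\lambda\le t^{1.9}$, then a bounded number of squarings shows that $0$ is admissible.

\vspace{2mm}
\noindent\textbf{Step 3.} \emph{Conclusion.}

Apply (\ref{order}), in which $d'\log q=\log|Y|=t\log Q$. The components of $D$ with $d_i^2\le d'$ satisfy $|S_i|\le|Y|$, and $D$ has at most one other component. As $\lambda>t^{1.9}$, such a component $E_2$ exists, and
\begin{equation}\label{second}
\log|S_2|\ge\frac{\lambda}{3t}\log|Y|\ge\tfrac13t^{0.9}\log|Y|.
\end{equation}
Thus $E_2$ has no base of size 6 on $V_2$, and $|S_2|>(t+2)!$. By \cite[Theorem 1]{LL}, $E_2$ is a classical group and $V_2$ is its natural module, with scalars extended.

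Hence $Y^*=N_2\otimes_{F_2}Y_2$, where $N_2=F_2^{n_2}$ is the natural module or its dual. Put $t_2=\dim_{F_2}Y_2$. As $|S_2|\le|F_2|^{n_2^2}$, (\ref{second}) gives $\lambda/t\le3n_2/t_2$. In particular, $n_2$ is large.

Since $\theta(W)$ is bounded away from 1 and satisfies (\ref{theta}), a bounded number of squarings gives $\theta(W)\le\lambda/(10t^2)$. Then $W=N^*\otimes Y_0$, where $Y_0\le Y^*$ and $\dim_FY_0\le3n_2/(10t_2)$.

Each vector in an $F$-basis of $Y_0$ lies in $A\otimes Y_2$ for some $A\le N_2$ of dimension at most $t_2$. Such subspaces are $F$-invariant, because $F$ commutes with $E_2$. So $Y_0\le A\otimes Y_2$ for some $A$ with $\dim A\le3n_2/10$. By Lemma \ref{trans}(i), there is $g\in E_2$ with $A\cap A^g=0$. Then $W\cap W^g=0$, and so $0$ is admissible.
\end{proof}

Lemmas \ref{bdd}--\ref{natural} cover all cases, and Theorem \ref{main} is proved.

\end{document}
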